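\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Dp}{\bD^{\mathrm{perf}}}
\newcommand{\Dfg}{\bD_{\mathrm{fg}}}
\newcommand{\Dsg}{\bD^{\mathrm{sg}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\env}{\mathrm{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\thick}{\mathbf{thick}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
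\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{renumerate}{\begin{enumerate}[label={\textup{(\roman*)}}]}{\end{enumerate}}
\newenvironment{aenumerate}{\begin{enumerate}[label={\textup{(\alph*)}}]}{\end{enumerate}}

\title{Regular proper dg-algebras are almost smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study proper dg-algebras whose category of perfect modules has a strong generator,
over a field or over a noetherian ring of finite global dimension.
We prove that the diagonal bimodule of such an algebra can be approximated by perfect bimodules to any order.
It follows that Hochschild homology and cohomology are finitely generated in each degree,
and that the moduli stack of objects is algebraic.
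These consequences of smoothness thus follow from a condition on the triangulated category alone.
No connectivity assumption and no resolution of singularities is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let~$\kk$ be a commutative noetherian ring of finite global dimension, for instance a field or~$\ZZ$,
and let~$A$ be a {\sf proper} dg-algebra over~$\kk$, i.e., one whose total cohomology is a finitely generated $\kk$-module.
There are two ways of saying that~$A$ is nonsingular.
It is {\sf regular} if the triangulated category~$\Dp(A)$ has a strong generator.
It is {\sf smooth} if the diagonal bimodule is perfect over~$A^\env = A^\opp \otimes A$.

Smooth algebras are regular.
The converse fails over~$\ZZ$ and over imperfect fields, just as it does for schemes.
Whether it holds over a perfect field is a basic question of noncommutative geometry;
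see~\cite[\S8]{KoSo}, \cite[\S3]{Or16} and~\cite[\S5]{RS} for the two notions and their comparison.
The question matters because the main finiteness theorems of the subject,
Shklyarov's on Hochschild homology~\cite{Sh} and To\"en--Vaqui\'e's on moduli of objects~\cite{TV},
apply to a proper algebra only when it is smooth.

Smoothness consists of two requirements:
the diagonal must have a resolution which is finite at each step, and this resolution must stop.
We prove that regularity always implies the first requirement,
and that this is enough for degreewise forms of both finiteness theorems.
We do \emph{not} decide whether regularity implies the second requirement over a perfect field,
so our answer to the question above is partial.
Over a general base the second requirement fails, see Example~\ref{ex:nonsmooth}.

\subsection{Almost smoothness}

For a dg-algebra~$R$ let~$\bD^{\le -n}(R)$ be the class of modules
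built from the~$R[i]$ with~$i \ge n$ by direct sums and extensions.
A module~$M$ is {\sf almost perfect}, or pseudo-coherent, if for each~$n$
there is a morphism~$P \to M$ from a perfect module whose cone lies in~$\bD^{\le -n}(R)$.
We call~$A$ {\sf almost smooth} if its diagonal bimodule is almost perfect.

\begin{theorem}
\label{thm:main}
Every regular proper dg-algebra over~$\kk$ is almost smooth.
\end{theorem}

For a connective proper algebra almost smoothness is automatic,
because the terms of the bar resolution move to more and more negative degrees.
If~$A$ has cohomology in positive degrees this need not happen.
Already the algebra~$\kk[x]/(x^2)$ with~$\deg(x) = 1$ is not almost smooth (Example~\ref{ex:exterior}).
So the theorem asserts a cancellation between infinitely many terms of the bar resolution.
We prove it with a linear bound, see Theorem~\ref{thm:line}.

\subsection{Hochschild invariants and functors}

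Unlike regularity, almost smoothness is stable under tensor products and base change.
This gives the following.

\begin{theorem}
\label{thm:hh}
Let~$A$ and~$A'$ be regular proper dg-algebras over~$\kk$.
\begin{renumerate}
\item
\label{it:hh}
The $\kk$-modules~$\HH^i(A)$, $\HH_i(A)$ and~$\HC_i(A)$ are finitely generated for all~$i$ and vanish for~$i \ll 0$.
\item
\label{it:functors}
The same holds for~$\Ext^i(F,G)$, where~$F,G \colon \Dp(A) \to \Dp(A')$ are any dg-enhanced functors.
\end{renumerate}
\end{theorem}

Over a field we also show that~$\dim \HH^i(A)$ grows at most exponentially (Corollary~\ref{cor:growth}).
Moreover, the remaining obstruction to smoothness is a finite $\kk$-algebra (Corollary~\ref{cor:sing}).

\subsection{Moduli of objects}

For a simplicial commutative $\kk$-algebra~$S$ let~$\cM_A^{[p,q]}(S)$ be the space of $A \otimes S$-modules
that are perfect over~$S$ with Tor-amplitude in~$[p,q]$.
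The union of these functors is the moduli functor of~\cite{TV}.

\begin{theorem}
\label{thm:moduli}
Assume that~$\kk$ is excellent.
Let~$A$ be a regular proper dg-algebra, or more generally an almost smooth proper dg-algebra.
Then for all~$p \le q$ there is an~$n$ such that~$\cM_A^{[p,q]}$ is a derived Artin $n$-stack,
locally almost of finite presentation over~$\kk$.
\end{theorem}

The theorem applies in particular to~$A^\opp \otimes A'$,
and so it provides an algebraic moduli stack for the kernels of functors between regular proper categories.

\subsection{The method}

Regularity says that a certain morphism of bimodules~$\theta$, coming from the bar resolution,
acts by zero on each perfect module.
The difficulty is to pass from vanishing on objects to vanishing in the category of bimodules.

Duality between left and right modules is used twice for this.
First, it extends the vanishing of~$\theta$ to character duals of arbitrary modules.
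Second, applied to modules with finitely generated cohomology, it shows that~$A$ has finite injective dimension.
Consequently~$A$ is finitely built from a single large module~$I$
which has no positive self-extensions and on which~$\theta$ vanishes.
The endomorphism dg-algebra~$B$ of~$I$ is usually very far from proper, but it is connective,
and it computes the Hochschild cohomology of~$A$ with any coefficients.
Over~$B$ each application of~$\theta$ gains one degree of connectivity.

\subsection{Relation to other work}

Strong generators were introduced by Bondal and Van den Bergh~\cite{BV},
and the fact that smoothness implies regularity is due to Lunts~\cite[Lemmas~3.5, 3.6]{Lunts}.
The main known consequence of regularity is representability of finite cohomological functors~\cite{BV,Ro}.
We use it in the form given by Kuznetsov and Shinder for dg-modules over a field,
together with their duality for homologically finite-dimensional modules~\cite[Lemmas~3.5, 3.8]{KuSh}.
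We include a proof over~$\kk$.

The closest results in the direction of the converse concern
finite-dimensional dg-algebras (Orlov~\cite{Or20})
and proper connective dg-algebras (Raedschelders--Stevenson~\cite{RS}).
Over an algebraically closed field these algebras embed into smooth and proper categories.
Efimov~\cite{Ef} showed that a general proper dg-algebra has no such embedding, and we do not use one.

Our almost perfect modules form the category~$\mathcal{T}_c^-$ of Neeman~\cite{Ne}.
Goodbody~\cite{Go} showed that modules with finite cohomology are almost perfect when the derived category is approximable.
To apply this to the diagonal one would need information about~$A^\env$, which in general is not regular.

Derived injectives are studied in~\cite[\S C.5.7]{SAG}.
The idea of describing a dg-category through its connective subcategory of derived injectives
is due to Genovese, Lowen and Van den Bergh~\cite{GLV},
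and the pure-injectivity of such objects is proved in~\cite{AMV}.
The arguments with ghost and phantom maps in~\S\ref{sec:bar} are of the kind developed in~\cite{Ch}.

\subsubsection*{Notation and conventions}

Gradings are cohomological, and modules are right modules unless stated otherwise.
All tensor products are derived, and an unadorned one is taken over~$\kk$.
We tacitly replace dg-algebras and bimodules by cofibrant models.
We write~$\Fib(f) = \Cone(f)[-1]$, and~$\thick(-)$ denotes the thick envelope.

\section{Preliminaries}
\label{sec:prelim}

Let~$R$ be a dg-algebra over~$\kk$ with derived category~$\bD(R)$.
We denote by~$\Dfg(R)$ the subcategory of modules with finitely generated total cohomology.
Since~$\kk$ has finite global dimension, these are the modules that are perfect over~$\kk$.

We use two dualities.
The functor~$M^\vee = \RHom_\kk(M,\kk)$ is an anti-equivalence between~$\Dfg(R)$ and~$\Dfg(R^\opp)$.
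The {\sf character dual}~$M^+ = \Hom_\ZZ(M,\QQ/\ZZ)$ is used for arbitrary modules.
It satisfies
\begin{equation}
\label{eq:character}
\rH^i(M^+) \cong \rH^{-i}(M)^+
\qquad\text{and}\qquad
\Hom_{\bD(R)}(M,N^+) \cong \rH^0(M \otimes_R N)^+
\end{equation}
for a right module~$M$ and a left module~$N$.

Let~$\langle R \rangle_1$ consist of the summands of finite sums of shifts of~$R$,
and let~$\langle R \rangle_{d+1}$ consist of the summands of extensions of objects of~$\langle R \rangle_d$ and~$\langle R \rangle_1$.
Then~$R$ is regular if and only if~$\Dp(R) = \langle R \rangle_d$ for some~$d$.
Applying~$\RHom_R(-,R)$ we see that in this case~$R^\opp$ is regular too.

\subsection{The standard t-structure}

Let~$\bD^{\le n}(R)$ be the smallest strictly full subcategory which contains~$R[-n]$
and is closed under~$[1]$, direct sums and extensions.
Set
\begin{equation*}
\bD^{\ge n}(R) = \{ M \mid \rH^i(M) = 0 \text{ for $i < n$} \}.
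\end{equation*}
These subcategories form a t-structure by~\cite[Theorem~A.1]{AJS}.
We denote its truncations by~$\tau^{\le n}$, $\tau^{\ge n}$ and its cohomology functors by~$\cH^n$.
The latter should not be confused with the ordinary cohomology~$\rH^n$.

The subcategory~$\bD^{\ge 0}(R)$ is closed under filtered homotopy colimits.
Hence the functors~$\cH^n$ commute with direct sums,
and the heart is a Grothendieck category~\cite[Remark~1.3.5.23]{HA}.

Every perfect module lies in some~$\bD^{\le n}(R)$.
If~$\rH^i(R) = 0$ for~$i > b$, then
\begin{equation}
\label{eq:aisle}
M \in \bD^{\le n}(R) \implies \rH^i(M) = 0 \quad\text{for $i > n + b$}.
\end{equation}
If~$R$ is {\sf connective}, i.e., $\rH^i(R) = 0$ for~$i > 0$, we get the usual t-structure:
$\bD^{\le n}(R)$ consists of all modules with no cohomology above degree~$n$, and~$\cH^n = \rH^n$.

\begin{lemma}
\label{lem:factor}
A morphism from a perfect module to an object of~$\bD^{\le n}(R)$
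factors through a perfect module lying in~$\bD^{\le n}(R)$.
\end{lemma}

\begin{proof}
The class of targets with this property contains~$R[-n]$ and is closed under~$[1]$ and direct sums.
It remains to consider a triangle~$D' \to D \to D''$ with~$D'$ and~$D''$ in the class.
Let~$P \to D$ be a morphism with~$P$ perfect.
Factor~$P \to D''$ through a perfect~$Q'' \in \bD^{\le n}(R)$ and put~$P' = \Fib(P \to Q'')$.
The morphism~$P' \to D$ lifts to~$D'$, and the lift factors through a perfect~$Q' \in \bD^{\le n}(R)$.
Then~$P \to D$ factors through the homotopy pushout of~$Q' \leftarrow P' \to P$,
which is an extension of~$Q''$ by~$Q'$.
\end{proof}

\subsection{Almost perfect modules}

\begin{definition}
A module~$M$ is {\sf $n$-perfect} if there is a distinguished triangle
\begin{equation}
\label{eq:approx}
P \to M \to D,
\qquad
P \in \Dp(R),
\quad
D \in \bD^{\le -n}(R).
\end{equation}
It is {\sf almost perfect} if it is $n$-perfect for all~$n$.
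\end{definition}

An $n$-perfect module lies in~$\bD^{\le a}(R)$ for some~$a$.
The next lemma is proved as for pseudo-coherent complexes on schemes, cf.~\cite{Ne}.

\begin{lemma}
\label{lem:summand}
The class of $n$-perfect modules is closed under cones and direct summands.
\end{lemma}

\begin{proof}
Let~$f \colon M_1 \to M_2$ be a morphism, and let~$P_i \to M_i \to D_i$ be as in~\eqref{eq:approx}.
By Lemma~\ref{lem:factor} the composition~$P_1 \to D_2$ factors through a perfect~$Q \in \bD^{\le -n}(R)$.
The homotopy pullback~$P_2'$ of~$M_2 \to D_2 \leftarrow Q$ is perfect,
the cone~$D_2'$ of~$P_2' \to M_2$ is~$\Cone(Q \to D_2) \in \bD^{\le -n}(R)$,
and~$P_1 \to M_2$ lifts to~$P_2'$.
The resulting triangle
\begin{equation*}
\Cone(P_1 \to P_2') \to \Cone(f) \to \Cone(D_1 \to D_2')
\end{equation*}
shows that~$\Cone(f)$ is $n$-perfect.

Now let~$M \oplus M'$ be $n$-perfect.
The cone of the projector onto~$M'$ is~$M \oplus M[1]$, so this module is $n$-perfect.
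The morphism~$(M \oplus M[1])[j] \to M \oplus M[j]$ given by the identity of~$M[j]$ has cone~$M \oplus M[j+2]$.
By induction, $M \oplus M[j]$ is $n$-perfect for all odd~$j > 0$.
For large~$j$ we have~$M[j] \in \bD^{\le -n}(R)$, so~$M[j]$ is $n$-perfect as well.
Hence so is~$M = \Cone(M[j] \to M \oplus M[j])$.
\end{proof}

\begin{lemma}
\label{lem:functor}
Let~$F \colon \bD(R) \to \bD(R')$ be an exact functor commuting with direct sums.
If~$F(R) \in \bD^{\le a}(R')$, then~$F(\bD^{\le n}(R)) \subset \bD^{\le n + a}(R')$.
If~$F(R)$ is perfect, then~$F$ preserves almost perfect modules.
\end{lemma}

\begin{proof}
The first claim follows from the definition of~$\bD^{\le n}(R)$.
For the second, apply~$F$ to~\eqref{eq:approx}.
\end{proof}

\begin{lemma}
\label{lem:finite}
Let~$R$ be proper, let~$M$ be almost perfect, and let~$N \in \Dfg(R)$, $N' \in \Dfg(R^\opp)$.
Then~$\Ext^i_R(M,N)$ and~$\Tor_i^R(M,N')$ are finitely generated for all~$i$ and vanish for~$i \ll 0$.
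\end{lemma}

\begin{proof}
Suppose the cohomology of~$N$ and~$N'$ lies in degrees~$[-a,a]$, and take a triangle~\eqref{eq:approx}.
Then~$\Ext^i_R(D,N)$ and~$\Tor_i^R(D,N')$ vanish for~$i < n - a$.
So for~$i < n - a - 1$ we may replace~$M$ by~$P$.
For~$P$ the claim is clear, and~$n$ is arbitrary.
\end{proof}

\section{The bar resolution of a regular algebra}
\label{sec:bar}

From now on~$A$ is a proper dg-algebra, and~$b \ge 0$ is such that~$\rH^i(A) = 0$ for~$|i| > b$.
Define the bimodule~$K$ by the triangle
\begin{equation*}
A \otimes A \to A \xrightarrow{\ \eta\ } K,
\end{equation*}
where the first arrow is the multiplication.
Let~$K^j$ be its $j$-th tensor power over~$A$.
Tensoring on the left by~$K^j$ we obtain triangles of bimodules
\begin{equation}
\label{eq:bar}
K^j \otimes A \to K^j \xrightarrow{\ K^j \otimes_A \eta\ } K^{j+1}.
\end{equation}
We denote by~$\theta_m \colon A \to K^m$ the composition of the second arrows for~$0 \le j < m$, and put~$P_m = \Fib(\theta_m)$.
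Thus~$P_m$ is a truncated bar resolution, and
\begin{equation}
\label{eq:theta}
\theta_{m + d} = (K^m \otimes_A \theta_d) \circ \theta_m.
\end{equation}

\begin{lemma}
\label{lem:bar}
The bimodule~$K^j$ is perfect as a left $A$-module, and~$P_m$ is a perfect bimodule.
If~$M \in \bD(A)$ and~$M \otimes_A \theta_m = 0$, then
\begin{equation}
\label{eq:built}
M \in \thick(V_0 \otimes A, \dots, V_{m-1} \otimes A),
\end{equation}
where~$V_j$ is the complex of $\kk$-modules underlying~$M \otimes_A K^j$.
\end{lemma}

\begin{proof}
Since~$A$ is perfect over~$\kk$, the first claim follows from~\eqref{eq:bar} by induction.
It implies that the bimodules~$K^j \otimes A$ are perfect,
and~$P_m$ is an iterated extension of those with~$j < m$.
If~$M \otimes_A \theta_m = 0$, then~$M$ is a summand of~$M \otimes_A P_m$, which gives~\eqref{eq:built}.
\end{proof}

We call a right module {\sf pure-injective} if it is a direct summand of~$N^+$ for some left module~$N$.

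\begin{proposition}
\label{prop:vanishing}
Assume~$\Dp(A) = \langle A \rangle_d$, and let~$M \in \bD(A)$.
\begin{renumerate}
\item
\label{it:perfect}
If~$M$ is perfect, then~$M \otimes_A \theta_d = 0$.
\item
\label{it:pure}
If~$M$ is pure-injective, then so are all~$M \otimes_A K^j$, and~$M \otimes_A \theta_d = 0$.
\end{renumerate}
\end{proposition}

\begin{proof}
\ref{it:perfect}
For any module~$L$ the action map~$L \otimes A \to L$ is surjective on cohomology, so~$L \otimes_A \eta$ is zero on cohomology.
Thus~$M \otimes_A \theta_d$ is a composition of~$d$ morphisms that vanish on cohomology.
Such a composition is zero when its source lies in~$\langle A \rangle_d$;
this is the ghost lemma, which follows by induction on~$d$.

\ref{it:pure}
We may assume~$M = N^+$.
As~$K^j$ is perfect on the left, the natural morphism of right modules
\begin{equation*}
N^+ \otimes_A K^j \to \RHom_{A^\opp}(K^j,N)^+
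\end{equation*}
is an isomorphism.
This proves the first claim.

In particular, $f = M \otimes_A \theta_d$ is a morphism~$M \to L^+$ for a left module~$L$.
Under~\eqref{eq:character} it corresponds to the composition of~$\rH^0(f \otimes_A L)$
with the evaluation~$\rH^0(L^+ \otimes_A L) \to \QQ/\ZZ$.
So it suffices to show that~$M \otimes_A \theta_d \otimes_A L$ vanishes on cohomology.
This holds for every module~$M$.
Indeed, $M$ is a filtered homotopy colimit of perfect modules,
so each class in~$\rH^0(M \otimes_A L)$ comes from a perfect module mapping to~$M$,
and we can apply~\ref{it:perfect}.
\end{proof}

The first assertion of the next corollary is known, see~\cite{BV,Ro} and~\cite[Lemma~3.8]{KuSh}.

\begin{corollary}
\label{cor:gorenstein}
Let~$A$ be regular and proper.
Then~$\Dfg(A) = \Dp(A)$, and~$A \in \thick(A^\vee)$ in~$\bD(A)$.
In particular, there is an integer~$r_0$ such that
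\begin{equation}
\label{eq:injdim}
\Hom_{\bD(A)}(N,A[r]) = 0
\qquad\text{for all $N \in \bD^{\ge 0}(A)$ and $r \ge r_0$}.
\end{equation}
\end{corollary}

\begin{proof}
Let~$M \in \Dfg(A)$.
Attaching finitely many free generators at each step, we construct perfect modules~$0 = Q_0 \to Q_1 \to \dots$ over~$M$
such that the maps~$\Cone(Q_i \to M) \to \Cone(Q_{i+1} \to M)$ vanish on cohomology.
Then~$M$ is their homotopy colimit, so there is a triangle~$Q \to M \to Q[1]$ with~$Q = \bigoplus Q_i$.

By Proposition~\ref{prop:vanishing}\ref{it:perfect} we have~$Q \otimes_A \theta_d = 0$.
By naturality, $M \otimes_A \theta_d$ therefore factors through a morphism~$g \colon Q[1] \to M \otimes_A K^d$,
and the composition of~$g$ with~$M \otimes_A K^d \otimes_A \theta_d$ is zero.
So~$M \otimes_A \theta_{2d} = 0$ by~\eqref{eq:theta}.
The complexes~$V_j$ in~\eqref{eq:built} are perfect over~$\kk$, hence~$M$ is perfect.
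The opposite inclusion is just properness.

Applying this to~$A^\opp$ we see that the left module~$A^\vee$ lies in the thick envelope of the left module~$A$.
Dualizing, we obtain~$A \in \thick(A^\vee)$ for right modules.
Finally, for~$N \in \bD^{\ge 0}(A)$ the group~$\Hom_{\bD(A)}(N,A^\vee[r]) = \Hom_{\bD(\kk)}(N,\kk[r])$
vanishes once~$r$ exceeds the global dimension of~$\kk$.
This implies~\eqref{eq:injdim}.
\end{proof}

\section{Derived injectives and almost smoothness}
\label{sec:injectives}

In this section we prove Theorem~\ref{thm:main}.

\subsection{Derived injectives}

Let~$J$ be an injective object in the heart of~$\bD(A)$.
The functor~$\Hom(\cH^0(-),J)$ is cohomological and takes direct sums to products.
By Brown representability there is a module~$I_J$, called a {\sf derived injective}, such that
\begin{equation}
\label{eq:ij}
\Hom_{\bD(A)}(N,I_J[i]) \cong \Hom(\cH^{-i}(N),J)
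\end{equation}
functorially in~$N$.
The following lemma does not require regularity.

\begin{lemma}
\label{lem:injectives}
Let~$A$ be proper.
\begin{renumerate}
\item
\label{it:bounded}
The cohomology of~$I_J$ lies in degrees~$[0,b]$.
\item
\label{it:ext}
If~$N \in \bD^{\ge 0}(A)$ and~$i > 0$, then~$\Hom(N,I_J[i]) = 0$.
\item
\label{it:ij-pure}
The module~$I_J$ is pure-injective.
\item
\label{it:enough}
Every~$M \in \bD^{\ge 0}(A)$ fits into a triangle~$M \to I_J \to M'$ with~$M' \in \bD^{\ge 0}(A)$, for a suitable~$J$.
\end{renumerate}
\end{lemma}

\begin{proof}
For~\ref{it:bounded} apply~\eqref{eq:ij} to~$N = A$, which lies in~$\bD^{\le 0}(A) \cap \bD^{\ge -b}(A)$.
Assertion~\ref{it:ext} is immediate from~\eqref{eq:ij}.

\ref{it:ij-pure}
The morphism~$I_J \to I_J^{++}$ is injective on cohomology, and its target lies in~$\bD^{\ge 0}(A)$.
So its cone~$C$ lies in~$\bD^{\ge 0}(A)$.
By~\ref{it:ext} the connecting morphism~$C \to I_J[1]$ is zero, hence~$I_J$ is a summand of~$I_J^{++}$.

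\ref{it:enough}
Applying~\eqref{eq:ij} to objects of the heart we get~$\cH^0(I_J) \cong J$.
Choose an embedding of~$\cH^0(M)$ into an injective~$J$.
The corresponding morphism~$M \to I_J$ induces this embedding on~$\cH^0$.
Its cone~$M'$ lies in~$\bD^{\ge -1}(A)$ and satisfies~$\cH^{-1}(M') = 0$.
\end{proof}

\begin{proposition}
\label{prop:i}
If~$A$ is regular and proper, there is a pure-injective module~$I$ with bounded cohomology such that
\begin{equation*}
\Hom(I,I[i]) = 0 \quad\text{for $i > 0$}
\qquad\text{and}\qquad
A \in \thick(I).
\end{equation*}
\end{proposition}

\begin{proof}
Start with~$M_0 = A[-b] \in \bD^{\ge 0}(A)$.
Lemma~\ref{lem:injectives}\ref{it:enough} gives triangles
\begin{equation*}
M_j \to I_j \to M_{j+1} \to M_j[1]
\end{equation*}
with derived injectives~$I_j$ and~$M_j \in \bD^{\ge 0}(A)$.
The composition~$M_r[-r] \to M_0$ of the connecting morphisms has its cone in~$\thick(I_0,\dots,I_{r-1})$.
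For~$r \ge r_0 + b$ this composition is zero by~\eqref{eq:injdim}, so~$M_0$ is a summand of the cone.
Put~$I = I_0 \oplus \dots \oplus I_{r-1}$.
Its remaining properties follow from Lemma~\ref{lem:injectives}.
\end{proof}

\subsection{A connective model for Hochschild cohomology}

Until the end of this section we assume~$\Dp(A) = \langle A \rangle_d$ and fix~$I$ as in Proposition~\ref{prop:i}.
The dg-algebra
\begin{equation*}
B = \RHom_A(I,I)
\end{equation*}
is connective, and therefore so is~$B^\env$.
We regard~$I$ as a $B$-$A$-bimodule and consider the exact functor
\begin{equation*}
\rho \colon \bD(A^\env) \to \bD(B^\env),
\qquad
\Psi \mapsto \RHom_A(I, I \otimes_A \Psi).
\end{equation*}
It takes the diagonal bimodule~$A$ to the diagonal bimodule~$B$.

\begin{proposition}
\label{prop:rho}
The functor~$\rho$ has the following properties.
\begin{renumerate}
\item
\label{it:ff}
The map~$\Hom_{\bD(A^\env)}(A,\Psi) \to \Hom_{\bD(B^\env)}(B,\rho(\Psi))$ is bijective for all~$\Psi$.
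\item
\label{it:amplitude}
There is~$c \ge 0$ such that~$\rho(\bD^{\ge n}(A^\env)) \subset \bD^{\ge n - c}(B^\env)$ for all~$n$.
\item
\label{it:ghost}
The morphisms~$\rho(K^j \otimes_A \theta_d)$ vanish on cohomology for all~$j \ge 0$.
\end{renumerate}
\end{proposition}

\begin{proof}
\ref{it:ff}
The map in question is the composition
\begin{equation*}
\Hom_{\bD(A^\env)}(A,\Psi) \to
\Hom_{\bD(B^\opp \otimes A)}(I, I \otimes_A \Psi) \cong
\Hom_{\bD(B^\env)}(B,\rho(\Psi)),
\end{equation*}
where the isomorphism is given by adjunction.
So it suffices to show that the functor~$I \otimes_A (-) \colon \bD(A^\env) \to \bD(B^\opp \otimes A)$ is fully faithful.
For~$M \in \bD(A)$ consider the natural morphism
\begin{equation*}
M \otimes_A \Psi \to \RHom_{B^\opp}(\RHom_A(M,I), I \otimes_A \Psi).
\end{equation*}
It is an isomorphism for~$M = I$, hence for all~$M \in \thick(I)$, hence for~$M = A$.
For~$M = A$ it is the unit of the adjunction between~$I \otimes_A (-)$ and~$\RHom_{B^\opp}(I,-)$.

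\ref{it:amplitude}
Call a pair of modules~$(M,M')$ good if there is a constant~$c$
such that~$\RHom_A(M, M' \otimes_A \Psi)$ has no cohomology below degree~$-c$ for all~$\Psi \in \bD^{\ge 0}(A^\env)$.
In each variable this property is preserved by shifts, cones and summands.

If~$V$ and~$V'$ are bounded complexes of $\kk$-modules, the pair~$(V \otimes A, V' \otimes A)$ is good.
Indeed, the complex in question is~$\RHom_\kk(V, V' \otimes \Psi)$, and~$V'$ has finite flat dimension.

By Proposition~\ref{prop:vanishing}\ref{it:pure} we have~$I \otimes_A \theta_d = 0$, so~\eqref{eq:built} applies to~$I$.
The complexes~$V_j = I \otimes_A K^j$ are bounded, because~$I$ is bounded and~$K^j$ is perfect on the left.
Hence the pair~$(I,I)$ is good.

\ref{it:ghost}
As a morphism of complexes, $\rho(K^j \otimes_A \theta_d)$ is obtained by applying~$\RHom_A(I,-)$
to~$(I \otimes_A K^j) \otimes_A \theta_d$.
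The latter morphism is zero in~$\bD(A)$ by Proposition~\ref{prop:vanishing}\ref{it:pure}.
\end{proof}

\subsection{A vanishing line}

We can now prove the quantitative form of the main theorem.
Here~$c$ is the constant of Proposition~\ref{prop:rho}\ref{it:amplitude}.

\begin{theorem}
\label{thm:line}
Let~$n \ge 0$ and~$m = d(n + c + 1)$.
If~$\Psi \in \bD^{\ge -n}(A^\env)$, then every morphism~$A \to \Psi$ which factors through~$\theta_m$ is zero.
Equivalently, the restriction
\begin{equation*}
\Hom_{\bD(A^\env)}(A,\Psi) \to \Hom_{\bD(A^\env)}(P_m,\Psi)
\end{equation*}
is injective.
\end{theorem}

\begin{proof}
Put~$F_j = \rho(K^{jd})$.
By~\eqref{eq:theta} and Proposition~\ref{prop:rho}\ref{it:ghost}, the morphism~$\rho(\theta_{jd})$ is a composition
\begin{equation*}
B = F_0 \to F_1 \to \dots \to F_j
\end{equation*}
of morphisms in~$\bD(B^\env)$ that vanish on cohomology.
We claim that it factors through~$\tau^{\le -j}F_j$.

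For~$j = 0$ this holds because~$B$ is connective.
For the induction step, note that~$\bD(B^\env)$ carries the usual t-structure.
Therefore the composition
\begin{equation*}
\tau^{\le -j}F_j \to \tau^{\le -j}F_{j+1} \to \rH^{-j}(F_{j+1})[j]
\end{equation*}
is determined by its effect on~$\rH^{-j}$, and so it is zero.
Hence its first arrow lifts to~$\tau^{\le -j-1}F_{j+1}$, which proves the claim.

Now take~$j = n + c + 1$ and any~$g \colon K^m \to \Psi$.
The morphism~$\rho(g \circ \theta_m)$ factors through an object of~$\bD^{\le -n-c-1}(B^\env)$,
while its target lies in~$\bD^{\ge -n-c}(B^\env)$.
So it is zero, and~$g \circ \theta_m = 0$ by Proposition~\ref{prop:rho}\ref{it:ff}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Fix~$n \ge 0$, let~$m$ be as in Theorem~\ref{thm:line}, and put~$\Psi = \tau^{\ge -n}K^m$,
the truncation being taken in~$\bD(A^\env)$.
The composition~$A \to K^m \to \Psi$ is zero, so its fiber is~$A \oplus \Psi[-1]$.
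The octahedral axiom gives a distinguished triangle
\begin{equation*}
P_m \to A \oplus \Psi[-1] \to \tau^{\le -n-1}K^m.
\end{equation*}
By Lemma~\ref{lem:bar} the middle term is $(n+1)$-perfect, and by Lemma~\ref{lem:summand} so is~$A$.
Since~$n$ is arbitrary, the diagonal is almost perfect.
\end{proof}

\section{Finiteness results and examples}
\label{sec:finiteness}

\subsection{Hochschild invariants}

We start with formal properties of almost smoothness.

\begin{lemma}
\label{lem:stability}
Let~$A$ and~$A'$ be almost smooth dg-algebras.
\begin{renumerate}
\item
\label{it:tensor}
The dg-algebras~$A^\opp$ and~$A \otimes A'$ are almost smooth.
For a commutative $\kk$-algebra~$\kk'$, the dg-algebra~$A \otimes \kk'$ is almost smooth over~$\kk'$.
\item
\label{it:modules}
Let~$S$ be a dg-algebra.
An $A \otimes S$-module which is perfect over~$S$ is almost perfect.
In particular, every object of~$\Dfg(A)$ is almost perfect.
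\end{renumerate}
\end{lemma}

\begin{proof}
\ref{it:tensor}
The claim about~$A^\opp$ is clear, and base change is a case of Lemma~\ref{lem:functor}.
By the same lemma, applied in each variable,
the exterior product of objects of~$\bD^{\le a}$ and~$\bD^{\le a'}$ lies in~$\bD^{\le a + a'}$.
Given~$n$, first choose an approximation~$P' \to A' \to D'$ with~$A \otimes D' \in \bD^{\le -n}$.
Then choose~$P \to A \to D$ with~$D \otimes P' \in \bD^{\le -n}$.
The cone of~$P \otimes P' \to A \otimes A'$ is an extension of these two objects.

\ref{it:modules}
Let~$M$ be such a module.
The functor~$M \otimes_A (-) \colon \bD(A^\env) \to \bD(A \otimes S)$ takes the free bimodule
to the module~$M \otimes A$ induced from~$S$, which is perfect.
It takes the diagonal to~$M$, so Lemma~\ref{lem:functor} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:hh}}]
\ref{it:hh}
We have~$\HH^i(A) = \Ext^i_{A^\env}(A,A)$ and~$\HH_i(A) = \Tor_i^{A^\env}(A,A)$,
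so the claim for these groups follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:finite}.
The cyclic complex has an exhaustive increasing filtration
whose quotients are the shifts of the Hochschild complex by~$[2j]$, $j \ge 0$.
Only finitely many of them contribute to a given degree, and the claim for~$\HC_i(A)$ follows.

\ref{it:functors}
A dg-enhanced functor is given by an $A$-$A'$-bimodule which is perfect over~$A'$,
and~$\Ext^i(F,G)$ is computed in the derived category of~$R = A^\opp \otimes A'$.
Such bimodules lie in~$\Dfg(R)$.
They are almost perfect by Theorem~\ref{thm:main} and Lemma~\ref{lem:stability}, so Lemma~\ref{lem:finite} applies again.
\end{proof}

\begin{corollary}
\label{cor:growth}
Let~$\kk$ be a field, let~$A \ne 0$ be regular and proper, and put~$h = \dim \rH^\bullet(A)$.
With~$b$, $c$ and~$d$ as above, for all~$i \ge 0$ we have
\begin{equation*}
\dim \HH^i(A) \le h^{d(i + b + c + 1)}.
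\end{equation*}
\end{corollary}

\begin{proof}
Put~$m = d(i + b + c + 1)$.
By Theorem~\ref{thm:line} the space~$\HH^i(A)$ embeds into~$\Hom(P_m,A[i])$.
The first arrow in~\eqref{eq:bar} is a split surjection of left modules,
so~$K^j$ is a sum of~$(h-1)^j$ shifts of~$A$ as a left module.
Hence~$\RHom_{A^\env}(K^j \otimes A, A) \cong \RHom_{A^\opp}(K^j,A)$ has total cohomology of dimension~$h(h-1)^j$.
The sum of these numbers over~$j < m$ is at most~$h^m$.
\end{proof}

The diagonal is an object of the singularity category~$\Dsg(A^\env) = \Dfg(A^\env)/\Dp(A^\env)$,
and it is zero there exactly when~$A$ is smooth.

\begin{corollary}
\label{cor:sing}
If~$A$ is regular and proper, all $\Hom$-modules of~$\Dsg(A^\env)$ are finitely generated over~$\kk$.
In particular, the endomorphisms of the diagonal in this category form a finite $\kk$-algebra,
which vanishes if and only if~$A$ is smooth.
\end{corollary}

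\begin{proof}
Put~$R = A^\env$ and let~$M,N \in \Dfg(R)$.
By the description of dg-quotients in~\cite{Dr}, morphisms from~$M$ to~$N$ in~$\Dsg(R)$ are computed by the cone of
\begin{equation*}
N \otimes_R \RHom_R(M,R) \to \RHom_R(M,N).
\end{equation*}
Corollary~\ref{cor:gorenstein} for~$A$ and~$A^\opp$ gives~$R \in \thick(R^\vee)$.
Since~$\RHom_R(M,R^\vee) \cong M^\vee$, it follows that~$\RHom_R(M,R) \in \Dfg(R^\opp)$.
The modules~$M$ and~$N$ are almost perfect by Lemma~\ref{lem:stability}.
So both complexes have finitely generated cohomology in each degree by Lemma~\ref{lem:finite}.
\end{proof}

\subsection{Examples}

The first example shows that in the stated generality
the word ``almost'' cannot be removed from Theorem~\ref{thm:main},
and that the groups in Theorem~\ref{thm:hh} need not vanish for~$i \gg 0$.

\begin{example}
\label{ex:nonsmooth}
Let~$A = \kk[x]/(f)$, where either~$\kk = \ZZ$ and~$f = x^2 + 1$,
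or~$\kk = \mathbb{F}_p(t)$ and~$f = x^p - t$.
Then~$A$ is regular and proper.
But~$\HH_i(A) \cong A/(f') \ne 0$ for all odd~$i > 0$, so~$A$ is not smooth.
\end{example}

The second example shows that properness alone is not enough.
It also shows that the theorem restricts the singularities which can occur in a family with regular total space.

\begin{example}
\label{ex:exterior}
Let~$\kappa$ be a field and let~$\Lambda = \kappa[x]/(x^2)$ with zero differential and~$\deg(x) = r \ge 1$.
The minimal resolution of~$\kappa$ gives
\begin{equation*}
\RHom_\Lambda(\kappa,\kappa) \cong \prod_{j \ge 0} \kappa[j(r-1)].
\end{equation*}
This is infinite-dimensional in degree zero if~$r = 1$, and unbounded below if~$r > 1$.
By Lemmas~\ref{lem:finite} and~\ref{lem:stability}, the algebra~$\Lambda$ is not almost smooth.
Therefore it is not of the form~$A \otimes \kappa$ for any regular proper~$A$ and any homomorphism~$\kk \to \kappa$.
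In contrast, for~$r = 0$ it is the fiber at~$t = 0$ of the regular $\kappa[t]$-algebra~$\kappa[\sqrt{t}\,]$.
\end{example}

\section{Algebraicity of the moduli of objects}
\label{sec:moduli}

In this section we prove Theorem~\ref{thm:moduli}.
By Theorem~\ref{thm:main} we may simply assume that~$A$ is proper and almost smooth.

In general the truncations of an $A$-module differ from those of the underlying complex.
The next lemma says that they agree inside a long enough gap in the cohomology.

\begin{lemma}
\label{lem:gap}
There is an integer~$w \ge 0$ with the following property.
Let~$S$ be a connective dg-algebra and let~$N \in \bD(A \otimes S)$ satisfy~$\rH^i(N) = 0$ for~$|i - s| \le w$.
Then~$\tau^{\le s-1}N$ has no cohomology in degrees~$\ge s$.
Consequently, the $S$-module underlying~$\tau^{\ge s}N$ is the usual truncation of the $S$-module~$N$.
\end{lemma}

\begin{proof}
Since~$A \otimes S \in \bD^{\le 0}(A)$, the restriction~$\bD(A \otimes S) \to \bD(A)$ is t-exact.
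So we may assume~$S = \kk$.
Let~$J$ be an injective cogenerator of the heart, and put
\begin{equation*}
E = \RHom_A(A \otimes A, I_J) \cong \RHom_\kk(A,I_J) \in \bD^{\ge -b}(A).
\end{equation*}
Choose a triangle of bimodules~$P \to A \to D$ with~$P$ perfect and~$D \in \bD^{\le -b-1}(A^\env)$.
It gives a triangle of right modules
\begin{equation*}
\RHom_A(D,I_J) \to I_J \to \RHom_A(P,I_J).
\end{equation*}
The first term lies in~$\bD^{\ge 1}(A)$, as one checks on the generators of~$\bD^{\le -b-1}(A^\env)$.
So the first arrow is zero by~\eqref{eq:ij}, and therefore~$I_J \in \thick(E)$.

We have~$\Hom_{\bD(A)}(N,E[-i]) \cong \Hom_{\bD(\kk)}(N,I_J[-i])$.
By Lemma~\ref{lem:injectives}\ref{it:bounded}, over~$\kk$ the module~$I_J$ is isomorphic to a bounded complex of injectives.
So this group vanishes if~$N$ has no cohomology within a fixed distance of~$i$.
As~$I_J \in \thick(E)$, the same is true for~$\Hom(N,I_J[-i]) \cong \Hom(\cH^i(N),J)$, with a larger distance~$w_0$.
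In other words,
\begin{equation*}
\rH^j(N) = 0 \text{ for $|j - i| \le w_0$}
\implies
\cH^i(N) = 0.
\end{equation*}
Put~$w = w_0 + b$.
Under the hypothesis of the lemma~$\cH^i(N) = 0$ for~$s - b \le i \le s - 1$.
Hence~$\tau^{\le s-1}N \in \bD^{\le s - b - 1}(A)$, and we conclude by~\eqref{eq:aisle}.
\end{proof}

We use Lurie's version of Artin's criterion.

\begin{theorem}[{\cite[Theorem~7.1.6]{DAG}}]
\label{thm:lurie}
Let~$\kk$ be excellent.
A functor~$\cM$ from simplicial commutative $\kk$-algebras to spaces is a derived Artin $n$-stack,
locally almost of finite presentation, provided that
\begin{aenumerate}
\item
\label{it:limits}
$\cM$ is an \'etale sheaf, is infinitesimally cohesive and nilcomplete,
and~$\cM(S) \simeq \lim \cM(S/\mathfrak{m}^j)$ for each complete noetherian local $\kk$-algebra~$(S,\mathfrak{m})$;
\item
\label{it:cotangent}
$\cM$ has a cotangent complex;
\item
\label{it:truncated}
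$\cM(S)$ is $n$-truncated for discrete~$S$;
\item
\label{it:colimits}
for each~$l$, the functor~$\cM$ commutes with filtered colimits of $l$-truncated algebras.
\end{aenumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:moduli}}]
We verify these conditions for~$\cM = \cM_A^{[p,q]}$.

\smallskip

{\bf Step 1. Limits.}
Each condition in~\ref{it:limits} says that~$\cM$ takes a certain diagram of algebras to a limit diagram.
The functor~$S \mapsto \Dp(S)$, with values in $\kk$-linear $\infty$-categories, has all these properties,
and the bound on Tor-amplitude can be checked on the terms of each diagram, see~\cite{SAG}.
Passing to $A$-module objects preserves limits of $\kk$-linear $\infty$-categories.
This proves~\ref{it:limits}.

\smallskip

{\bf Step 2. The cotangent complex.}
Choose~$a$ such that the diagonal lies in~$\bD^{\le a}(A^\env)$, and let~$M \in \cM(S)$.
Lemma~\ref{lem:functor}, applied to~$M \otimes_A (-)$, gives
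\begin{equation}
\label{eq:uniform}
M \in \bD^{\le q + a}(A \otimes S).
\end{equation}
Put~$M^* = \RHom_S(M,S)$.
For a connective $S$-module~$N$, the space of lifts of~$M$ to the split square-zero extension~$S \oplus N$ is
\begin{equation*}
\Map_{A \otimes S}(M, M \otimes_S N[1]) \simeq \Map_S(M \otimes_{A \otimes S} M^*[-1], N).
\end{equation*}
The $S$-module~$M \otimes_{A \otimes S} M^*[-1]$ is cohomologically bounded above by~\eqref{eq:uniform},
and its formation commutes with base change.
This proves~\ref{it:cotangent}.

\smallskip

{\bf Step 3. Truncatedness.}
If~$S$ is discrete, then~$M \in \bD^{\ge p}(A \otimes S)$.
Together with~\eqref{eq:uniform} this gives~$\Ext^{-i}_{A \otimes S}(M,M) = 0$ for~$i > q + a - p$.
The bound does not depend on~$S$ or~$M$, so~\ref{it:truncated} holds.

\smallskip

{\bf Step 4. Descent of morphisms.}
Let~$S = \colim S_\alpha$ be a filtered colimit of $l$-truncated algebras, and let~$M,M' \in \cM(S_\alpha)$.
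The module~$M$ is almost perfect over~$A \otimes S_\alpha$ by Lemma~\ref{lem:stability}\ref{it:modules}.
The modules~$M' \otimes_{S_\alpha} S_\beta$ and their colimit have no cohomology below degree~$p - l$.
So a single perfect approximation of~$M$ computes the mapping spaces from~$M$ to all of them.
Hence these mapping spaces commute with the colimit,
and the map~$\colim \cM(S_\alpha) \to \cM(S)$ is fully faithful.

\smallskip

{\bf Step 5. Descent of objects.}
Let~$M \in \cM(S)$.
With~$w$ as in Lemma~\ref{lem:gap}, put~$s = p - l - w - 1$ and choose~$r$ such that~$b - r + 2 \le s - w$.
By Lemma~\ref{lem:stability}\ref{it:modules} there is a triangle
\begin{equation*}
Q \to M \to D,
\qquad
Q \in \Dp(A \otimes S),
\quad
D \in \bD^{\le -r}(A \otimes S).
\end{equation*}
Since~$D[-1] \in \bD^{\le s-1}(A \otimes S)$ and~$M \in \bD^{\ge s}(A \otimes S)$, we have~$M \cong \tau^{\ge s}Q$.

Over~$S$ all three terms are perfect, and~$D$ has no cohomology above degree~$b - r$ by~\eqref{eq:aisle}.
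Perfect modules, morphisms between them, and bounds on Tor-amplitude descend along filtered colimits of algebras~\cite[\S2]{TV}.
So for some~$\alpha$ we can find
\begin{itemize}
\item
a perfect $A \otimes S_\alpha$-module~$Q_\alpha$ with~$Q_\alpha \otimes_{S_\alpha} S \cong Q$,
\item
a perfect $S_\alpha$-module~$V_\alpha$ with Tor-amplitude in~$[p,q]$, and
\item
an $S_\alpha$-linear morphism~$Q_\alpha \to V_\alpha$ whose cone has no cohomology above degree~$b - r$.
\end{itemize}
This morphism is an isomorphism on cohomology in degrees~$\ge s - w$.
Also, $V_\alpha$ has no cohomology in degrees~$\le s + w = p - l - 1$.
Thus Lemma~\ref{lem:gap} applies to~$Q_\alpha$.
It shows that the $S_\alpha$-module underlying~$M_\alpha = \tau^{\ge s}Q_\alpha$ is~$V_\alpha$.
In particular, $M_\alpha \in \cM(S_\alpha)$.

Finally, consider the triangle
\begin{equation*}
(\tau^{\le s-1}Q_\alpha) \otimes_{S_\alpha} S \to Q \to M_\alpha \otimes_{S_\alpha} S.
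\end{equation*}
Its first term lies in~$\bD^{\le s-1}(A \otimes S)$ by Lemma~\ref{lem:functor},
and its last term has no cohomology below degree~$p - l > s$.
Therefore~$M_\alpha \otimes_{S_\alpha} S \cong \tau^{\ge s}Q \cong M$.
Together with Step~4 this proves~\ref{it:colimits}, and Theorem~\ref{thm:lurie} applies.
\end{proof}

\end{document}
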